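\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\conv}{conv}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf #1}}

\title{Erd\H{o}s--Szekeres-type statements with obstacles:\\
undecidability in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The empty hexagon theorem says that every sufficiently large planar point set
in general position has six points in convex position whose convex hull
contains no other point of the set. A subset with the latter property is called
an \emph{island}. We call a finite list of order types \emph{unavoidable} if
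every sufficiently large set has an island whose order type is on the list.

Bukh and Matou\v{s}ek showed that one-dimensional Erd\H{o}s--Szekeres-type
statements can be decided by an algorithm. They suspected that statements in
which the unselected points act as obstacles are substantially harder. We prove
that such statements are undecidable, already in the plane and for order types
alone: from every Turing machine one can compute a list that is unavoidable
exactly if the machine halts. Consequently, the Ramsey numbers of true
statements of this kind have no computable bound.

The main step is geometric. If all islands of a certain fixed size in a large
point set look like islands of suitably marked Horton sets, then the set
contains arbitrarily many nested levels of the Horton hierarchy.
\end{abstract}

\section{Introduction}

\heading{Motivation and background. }
All point sets in this paper are planar and have no three points on a line.
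The following two theorems represent two kinds of geometric Ramsey theory.

\begin{theorem}[On convex position \cite{ES}]\label{t:es}
For every $n$, every sufficiently large set contains $n$ points in convex
position.
\end{theorem}

An \emph{island} of a set $P$ is a finite subset $Y$ with
$\conv(Y)\cap P=Y$ (see \cite{islands}), and a \emph{hole} is an island in
convex position.

\begin{theorem}[On holes]\label{t:holes}
Every sufficiently large set has a hole with six points, but there are
arbitrarily large sets that have no hole with seven points.
\end{theorem}

The second part is due to Horton \cite{Horton}. The first was proved by Gerken
\cite{Gerken} and Nicol\'as \cite{Nicolas}, about thirty years after Harborth
\cite{Harborth} had treated five points. Heule and Scheucher \cite{HS} found
the exact threshold, 30 points, with the help of a SAT solver.

Bukh and Matou\v{s}ek \cite{BM} asked whether statements like
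Theorem~\ref{t:es} can be proved automatically, and how fast their Ramsey
functions can grow. For semialgebraic predicates on sequences of real numbers
they gave a decision algorithm and a doubly exponential bound. In a footnote
they observed that Theorem~\ref{t:holes} lies outside their framework, because
the discarded points remain present as obstacles, and they suspected general
problems of this kind to be substantially harder. These problems are our
subject.

\heading{Unavoidable lists. }
We consider a very restricted class of statements, in which only orientations
of triples may be mentioned. Two sets have the same \emph{order type} if some
bijection between them preserves the orientation of every triple.

\begin{definition}
A list $\FF$ of order types of $K$-point sets is \emph{unavoidable} if there is
an $N$ such that every finite set of at least $N$ points has an island with
order type in $\FF$. We write $h(\FF)$ for the smallest such~$N$.
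\end{definition}

Thus the list consisting of the convex hexagon is unavoidable, with $h=30$, and
the one consisting of the convex heptagon is not. The two questions of
\cite{BM} now read as follows.
\begin{enumerate}
\item (Ramsey function) \emph{How large can $h(\FF)$ be in terms of $K$?}
\item (Decidability) \emph{Is there an algorithm that recognizes unavoidable
lists?}
\end{enumerate}
With arbitrary subsets in place of islands, both questions are easy. By
Theorem~\ref{t:es}, a list is then unavoidable exactly if it contains the
convex $K$-gon, and $4^K$ points suffice \cite{ES}.

For islands, it is enough to examine sets of exactly $N$ points, since every
larger set has an $N$-point island. For a given $N$, this can be done by
Tarski's algorithm \cite{Tarski}. So every true statement of our kind has, in
principle, a computer proof in the style of \cite{HS}.

\heading{The answers. }
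The search for such a proof cannot be turned into a decision procedure.

\begin{theorem}\label{t:main}
There is an algorithm that, given a Turing machine $M$, produces a list $\FF_M$
of order types that is unavoidable if and only if $M$ halts on the empty input.
Hence unavoidability is undecidable, and more precisely $\Sigma^0_1$-complete.
\end{theorem}

A computable bound on $h(\FF)$ would tell us which $N$ to examine, and so we
also obtain an answer to the first question.

\begin{corollary}
There is no computable function $g$ such that $h(\FF)\le g(K)$ for every
unavoidable list $\FF$ of $K$-point order types.
\end{corollary}

Taking for $M$ a machine that searches for a contradiction in ZFC, and using
G\"odel's second incompleteness theorem, we get the following.

\begin{corollary}
One can construct a list $\FF$ such that, if ZFC is consistent, then there are
arbitrarily large sets with no island of order type in $\FF$, but ZFC does not
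prove this.
\end{corollary}

Our lists involve large $K$ and nonconvex order types. We make no claim about
statements that concern only convex holes, such as the colored problems of
Devillers et al.~\cite{DHKS}.

\heading{Related work and the method. }
Kuusisto, Meyers, and Virtema \cite{KMV} proved the undecidability of the
first-order theory of the plane with betweenness and a predicate for a finite
set. That language can demand the existence of points, and their proof uses
exact collinearities to build a grid. Neither is available here. Marikov
\cite{Marikov} recently proved an analog of Theorem~\ref{t:main} for
polyominoes, where the grid is given in advance. To our knowledge,
Theorem~\ref{t:main} is the first undecidability result for Ramsey-type
statements about point sets in general position.

The sets that avoid our lists are variants of Horton's sets
\cite{Horton,Valtr}. Such a set consists of two interleaved halves, one high
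above the other, and each half is built in the same way. There is considerable
freedom in the interleaving, which was exploited by Bukh, Chao, and Holzman
\cite{BCH}. We use it to write down a tiling of the hyperbolic plane, and then
we apply a theorem of Kari \cite{Kari07,Kari16}.

The difficult direction is to recover a tiling from an \emph{arbitrary} large
set that avoids the list. Enforcing a hierarchy by local rules is an idea of
Berger \cite{Berger} and Robinson \cite{Robinson}. In our setting, however,
there is no vertical direction to start from. Moreover, every island of an
avoiding set is again avoiding, and so no rule can require a point to have a
neighbor.

Sections~\ref{s:nets} and~\ref{s:zip} introduce the sets and show how to read
their hierarchy from order types. Section~\ref{s:red} derives
Theorem~\ref{t:main} from a Ramsey-type result, Proposition~\ref{p:long}, which
is proved in Sections~\ref{s:rows} and~\ref{s:long}.

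\section{Horton sets that carry a tiling}\label{s:nets}

We write $Y+u$ and $Y-u$ for adding and removing a point, and a \emph{vertex}
of a set is a vertex of its convex hull. The following facts are used without
comment. An island of an island is an island. Removing a vertex from an island,
or intersecting it with a convex set, gives an island. If $Y\subsetneq Y'$ are
islands, then $Y+u$ is an island for some $u\in Y'\setminus Y$ (make
$\conv(Y+u)$ minimal).

\paragraph{Tilings.}
A \emph{tile system} consists of a finite set $\Sigma$ of symbols and relations
$R_2\subseteq\Sigma^2$ and $R_3\subseteq\Sigma^3$. A \emph{tiling} is an array
of symbols $s_{j,i}$, $j\ge0$, $i\in\Z$, with
\[
(s_{j,i},s_{j,i+1})\in R_2,\qquad (s_{j+1,i},s_{j,2i},s_{j,2i+1})\in R_3 .
\]
By compactness, a tiling exists iff for every $T$ these conditions can be met
on the \emph{triangle} $0\le j\le T$, $0\le i<2^{T-j}$. For the same reason,
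this is equivalent to the domino problem on the binary tiling of the hyperbolic
plane. Thus Kari's reduction, which rests on Hooper's theorem \cite{Hooper},
gives the following; also see \cite{ABM}.

\begin{theorem}[Kari \cite{Kari07,Kari16}]\label{t:kari}
From a Turing machine $M$ one can compute a tile system that has a tiling if
and only if $M$ does not halt on the empty input.
\end{theorem}

We fix a tile system. To each pair consisting of a symbol and a \emph{flag}
$0$ or $1$ we assign its own \emph{codeword}. The codewords are binary words of
a common length $L$ that begin with $110$, end with $0$, and contain no other
occurrence of $11$. We set
\[
k:=9000L,\qquad K:=50k .
\]

\paragraph{Nets.}
For every finite word $v$ over $\{+,-\}$ let a sequence
$\beta_v\in\{0,1\}^\Z$ be given. We define increasing maps $e_v\colon\Z\to\Z$
by $e_\emptyset(i)=i$ and
\[
e_{v+}(i)=e_v\bigl(2i+\beta_v(i)\bigr),\qquad
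e_{v-}(i)=e_v\bigl(2i+1-\beta_v(i)\bigr).
\]
For each $x\in\Z$, the words $v$ with $x\in e_v(\Z)$ are the prefixes of one
sequence of signs $\sigma_1\sigma_2\ldots$. We identify $x$ with the point
$(x,\sum_j\sigma_j\varepsilon^j)$, where $\varepsilon>0$ is infinitesimal.
Formally, we work over the ordered field of Laurent series in $\varepsilon$.
The order type of any finite set of these points is realized in the real plane
by taking $\varepsilon$ small.

The set $H^v:=e_v(\Z)$ is a \emph{class}. Its \emph{children} $H^{v+}$ and
$H^{v-}$ are \emph{siblings}, and each of the \emph{pairs}
$\{e_v(2i),e_v(2i+1)\}$ has one point in each child. An \emph{interval} of a
class is a set of its consecutive points. The \emph{range} of a set is the
smallest vertical strip containing it. Since
$\lfloor e_v(i)/2^{|v|}\rfloor=i$, any three points lie in a smallest common
class.

The set $H^{v+}$ lies above all lines spanned by $H^{v-}$, and $H^{v-}$ lies
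below all lines spanned by $H^{v+}$. Equivalently:
\begin{quote}
$(*)$ If $a,b,c\in H^v$ are listed from left to right and meet both children,
then $b$ is above the segment $ac$ if $b\in H^{v+}$, and below it otherwise.
\end{quote}
So a point outside a class lies either above all lines spanned by the class or
below all of them. We say that it is \emph{above} or \emph{below} the class.

We \emph{read} $\beta_v$ from left to right if $v$ ends with $+$, and from
right to left if $v$ ends with $-$. Our point set is a \emph{net} if, for every
nonempty $v$, the sequence $\beta_v$ reads as a concatenation of codewords,
whose flags are $1$ if $v$ ends with two equal letters and $0$ otherwise. The
$2L$ points of $H^v$ in the pairs that carry one codeword form a \emph{block}.
The half-turn $(x,h)\mapsto(-1-x,-h)$ takes nets to nets and blocks to blocks,
so all statements about nets also hold upside down.

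The first lemma is the usual argument showing that Horton sets have no large
holes.

\begin{lemma}\label{l:cover}
Let $Y$ be an island of a net, and suppose that $Y$ has a point above $H^v$.
\begin{enumerate}
\item[\rm(a)] If $Y$ has a point below $H^v$, then $Y\cap H^v$ is an interval.
\item[\rm(b)] If $Y$ meets $H^{v-}$, then it contains all points of $H^{v+}$ in
the range of $Y\cap H^v$. In particular, $|Y\cap H^{v-}|\le|Y\cap H^{v+}|+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a,b,c\in H^v$ be listed from left to right, with $a,c\in Y$. If $b$ is
above $ac$, then it lies in the triangle formed by $a,c$ and any point above
the class. The same holds with ``below'', and this proves (a). In (b), let
$b\in H^{v+}$. If $a,c\in H^{v+}$, we apply (a) to $H^{v+}$. Otherwise $b$ is
above $ac$ by $(*)$.
\end{proof}

\begin{lemma}\label{l:five}
Let $S$ be a five-point interval of $H^v$, and let $u\notin S$ be a point of
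the net. If $u$ is above all lines spanned by $S$, or below all of them, then
$u\notin H^v$.
\end{lemma}

\begin{proof}
In $S$, some point of $H^{v+}$ precedes a point of $H^{v-}$, and vice versa. By
$(*)$, every $u\in H^v\setminus S$ is above one of the two corresponding lines
and below the other.
\end{proof}

\paragraph{The list.}
An island $Y$ of a net is \emph{legal} if the following holds for every class
$H^v$ that does not contain $Y$. Here $\sigma$ is the last letter of $v$, and
blocks are listed in the order of reading.
\begin{enumerate}
\item[(L1)] If two consecutive blocks of $H^v$ lie in $Y$, then their symbols
form a pair in $R_2$.
\item[(L2)] If $2L$ pairs of $H^v$ lie in $Y$, and their points in
$H^{v\sigma}$ form a block with symbol $s$, then these pairs form two blocks of
$H^v$, whose symbols $s',s''$ satisfy $(s,s',s'')\in R_3$.
\end{enumerate}
An island of a legal island is legal. Let $\LL$ be the set of order types of
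legal $K$-point islands of nets. Our list $\FF$ consists of all other $K$-point
order types.

\begin{lemma}\label{l:comp}
The set $\LL$, and hence $\FF$, can be computed from the tile system.
\end{lemma}

\begin{proof}
It suffices to show that every type in $\LL$ is realized by a legal island with
abscissas in $[0,200K)$. Indeed, the legal islands in this strip and their
order types depend only on an explicit finite set of the bits $\beta_v(i)$,
whose possible values can be listed.

Let $Y$ be a legal $K$-point island, let $H^v$ be the smallest class containing
it, and put $D=Y\cap H^{v+}$ and $U=Y\cap H^{v-}$. By $(*)$, saying that $Y$ is
an island amounts to saying that $U$ contains all points of $H^{v-}$ above
segments spanned by $U$, and that the upside-down condition holds for $D$. The
order type of $Y$ depends only on the order types and the left-to-right orders
of $D$ and $U$. Legality, too, concerns $D$ and $U$ separately. So we may move
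the two parts independently into the children of $H^{v'}$ in a new net, where
$v'$ is the last letter of $v$ (or is empty if $v$ is). We describe this
for~$U$.

If $|U|\le2$, we use an interval of $H^{v'-}$ starting at index $0$. Otherwise,
by Lemma~\ref{l:cover}(b), the smallest class containing $U$ is $H^c$ with
$c=v{-}{+}^j$ for some $j\ge0$, and $U$ lies in an interval of $H^c$ with
$2K+2$ points. Let $c'=v'{-}{+}^{\min(j,2)}$. For every word $w$, the words $cw$
and $c'w$ prescribe the same flag and the same direction of reading. Take the
least $s$ with $2^s\ge2K+2$. For $|w|<s$ let $\beta_{c'w}$ be a shifted copy of
$\beta_{cw}$, so that the interval is moved by a multiple of $2^s$ to indices
in $[0,2^{s+1})$ of $H^{c'}$. Deeper classes contain at most two points of the
interval, and so they do not matter. Since $|c'|\le4$, the new abscissas lie in
$[0,2^{s+5})\subseteq[0,200K)$.
\end{proof}

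\section{Zippers and chains}\label{s:zip}

We call a finite set $P$ \emph{admissible} if $|P|\ge K$ and all of its
$K$-point islands have order types in $\LL$. From now on $P$ is admissible, and
points and islands are those of $P$. Every island with at most $K$ points has a
\emph{chart}, that is, an orientation-preserving bijection onto a legal island
of a net. We identify the island with its image. Charts of overlapping islands
need not agree, and our first task is to see how much they have in common.

Let $y\notin\conv W$. The \emph{$y$-order} lists $W$ counterclockwise around
$y$, and a \emph{stretch} is a set of consecutive points in this order. We
picture $y$ as sent to vertical infinity by a projective map. Then the
$y$-order goes from left to right, ``above a line'' means on the side of $y$,
and $\conv(W+y)$ is the region above the lower hull of $W$. A triple $a<b<c$ is
a \emph{cap} if $b\in\conv\{y,a,c\}$, and a \emph{cup} otherwise.

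We will color points \emph{near} and \emph{far}. A coloring is a \emph{split}
if every triple containing both colors is a cap exactly when its middle point
is near. The \emph{imbalance} of a coloring is the largest absolute difference
between the numbers of near and far points in a stretch.

\begin{definition}
Let $W$ be a colored set of at least $1000$ points, with $y\notin\conv W$. It
is a \emph{zipper for $y$} if $W+y$ is an island and the coloring is a split of
imbalance at most $7$. It is a \emph{chain for $y$} if each of its stretches of
$\min(k,|W|)$ points is a zipper for $y$.
\end{definition}

A stretch of at least $1000$ points in a zipper is again a zipper.

\begin{lemma}\label{l:rigid}
Let $W$ be a zipper for $y$. In a chart of an island containing $W+y$, let
$H^v$ be the smallest class containing $W$. Then $y\notin H^v$. If $y$ is above
$H^v$, then the near points are exactly the points of $H^{v+}$ in the range of
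$W$, and the far points are all but at most $9$ of the points of $H^{v-}$ in
this range.
\end{lemma}

\begin{proof}
The siblings of the classes containing $y$ divide $W$, except for at most one
point, into nonempty pieces $U_1,U_2,\ldots$, numbered starting from the root.
If there are at least three pieces, then two of the first three, say $U_i$ and
$U_j$ with $i<j$, are both in upper children or both in lower children. By
Lemma~\ref{l:cover}(b), at most $|U_j|+2$ points of $W$ lie outside
$U_1\cup\dots\cup U_j$. So in any case one of the first three pieces has at
least $(|W|-2)/4$ points.

Each piece is a stretch of the set obtained by removing the earlier pieces,
since a line through $y$ and any other remaining point misses its convex hull.
So the large piece consists of at most four stretches of $W$, and it contains a
stretch $S$ of $15$ points. In $S$ a near point precedes a far one and vice
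versa. Hence every point of $W\setminus S$ is above one line spanned by $S$ and
below another, and so it belongs to the same sibling as $S$. Thus
$y\notin H^v$.

Let $y$ be above $H^v$, so that the $y$-order is the left-to-right order.
Suppose that a near point $a\in H^{v-}$ has far points on both sides. Take
$r\in W\cap H^{v+}$ and a far point $b$ such that $a$ is between $r$ and $b$.
This triple is a cap by its colors and a cup by $(*)$, which is impossible. A
symmetric argument applies to far points. So the colors agree with the children
on the stretch $W_0$ obtained by deleting the first and the last monochromatic
run.

By Lemma~\ref{l:cover}(b), $W$ contains all points of $H^{v+}$ in its range.
The imbalance bound then shows that at most $7+2$ points of $H^{v-}$ in the
range of $W_0$ are missing from $W_0$. So each color contains a five-point
interval of its child. All near points are above all lines spanned by far
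points, and therefore they are not in $H^{v-}$, by Lemma~\ref{l:five}.
Similarly, no far point is in $H^{v+}$. The count of missing points now applies
to all of $W$.
\end{proof}

We call $H^v$ \emph{the class of $W$}, and we always turn the chart so that $y$
is above it. The lemma has the following consequences for zippers with fewer
than $K$ points.

\begin{enumerate}
\item[(Z1)] The coloring of a zipper is unique. If there are at least $1000$
near points, then they form a zipper for $y$ of imbalance at most $2$, colored
by the children of $H^{v+}$.

\item[(Z2)] Two zippers in one chart that share a near point and a far point
have the same class.

\item[(Z3)] A further point $u$ in the chart is above $H^v$, in $H^{v+}$, in
$H^{v-}$, or below $H^v$. We call this its \emph{position}. The position is
determined by the orientations of triples among $u$, any $50$ consecutive near
points, and any $50$ consecutive far points. Indeed, these contain five-point
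intervals of both children, and Lemma~\ref{l:five} applies.

\item[(Z4)] Color an interval of $H^{v+}$ by the children of $H^{v+}$. Its
blocks are then exactly the stretches that spell a codeword under
$0\mapsto(\text{near},\text{far})$, $1\mapsto(\text{far},\text{near})$. Indeed,
such a stretch has two adjacent points of equal color, which fixes the division
into pairs, and $11$ marks the start of a codeword.

\item[(Z5)] For a zipper with at least $k/3$ points, we call $y$ \emph{outer}
if $v$ ends with $+$. By (Z1) and (Z4) this can be read from a flag among the
near points, and so it does not depend on the chart. By (Z2) it is the same for
all such zippers in a chain.
\end{enumerate}

The near points of a zipper form a zipper of only half the length. The next
lemma restores the length.

\begin{lemma}\label{l:descent}
If $C$ is a chain for $y$ and $|C|\ge k/3$, then the near points of $C$,
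suitably colored, form a chain for $y$.
\end{lemma}

\begin{proof}
By (Z1) we may assume $|C|>k$. Let $C'$ be the set of near points. Any $k/3$
consecutive points of $C'$ lie in a zipper of $C$. By (Z1) they form a zipper,
which we call \emph{short}, and the colorings of the short zippers agree.

Let $S=\{a_1<\dots<a_t\}$ be a stretch of $C'$ with $t=\min(k,|C'|)$. It spans a
stretch of at most $2k+21$ points of $C$. If it spans at most $k$ points, we are
done. Otherwise let $W$ be the middle $k$ of these points, and let $H^v$ be the
class of $W$ in some chart. By Lemma~\ref{l:rigid} there are far points
$b_1<b_2$ among the first $200$ points of $W$, and $b_3<b_4$ among the last
$200$, with $b_1,b_4\in H^{v-+}$ and $b_2,b_3\in H^{v--}$.

Every three consecutive terms of $a_1,b_1,b_2,b_3,b_4,a_t$ lie in a zipper of
$C$. They form a cup, either by $(*)$ or by their colors. So these six points
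together with $y$ bound a convex polygon. By the colors, the polygon contains
$S$. It is the union of five triangles with apex $y$, each having its base in a
zipper, and so it contains no point outside $C+y$. Thus it cuts out an island
$Y\supseteq S+y$ with at most $3k$ points.

Consider a chart of $Y$. By (Z2), all short zippers in $S$ have the same class,
and so the coloring of $S$ is a split. Its imbalance is at most $6$. Each far
point of $C$ in $Y$ is below all lines spanned by a nearby short zipper in $S$.
By Lemma~\ref{l:five} it is below their common class, and hence it is outside
$\conv(S+y)$. Thus $S+y$ is an island.
\end{proof}

For a chain $C=C_0$ we write $C_{j+1}$ for the set of near points of $C_j$, as
long as $C_j$ is a chain. We have $|C_{j+1}|\ge0.49|C_j|$.

\section{The reduction}\label{s:red}

Here is the Ramsey-type result on which the reduction rests.

\begin{prop}\label{p:long}
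For every $n$, every sufficiently large admissible set contains a chain with at
least $n$ points.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main} (assuming Proposition~\ref{p:long})]
By Theorem~\ref{t:kari} and Lemma~\ref{l:comp}, it suffices to show that there
are arbitrarily large admissible sets if and only if a tiling exists.

Let $(s_{j,i})$ be a tiling. Consider a word $v$ that ends with $+$ but not
with $++$. For all $i,j$ we put the codeword of $s_{j,i}$, with the required
flag, in the positions $iL,\dots,iL+L-1$ of $\beta_{v+^j}$. Words ending with
$-$ are treated symmetrically, and $\beta_\emptyset$ is arbitrary. In the
resulting net all islands are legal. So every interval of at least $K$ points
of $H^\emptyset$ has the order type of an admissible set.

Conversely, suppose that there are arbitrarily large admissible sets, and fix
$T$. Proposition~\ref{p:long} and Lemma~\ref{l:descent} give chains
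$C_0,\dots,C_{T+1}$ for some point $y$, each with at least $k$ points. By a
block of $C_j$ we mean a stretch that spells a codeword. For $j\ge1$, any $k/3$
consecutive points of $C_j$ lie in a zipper of $C_{j-1}$. In a chart of this
zipper together with $y$, they form an interval of a class $H^{v+}$ not
containing $y$, and those that belong to $C_{j+1}$ form an interval of
$H^{v++}$. By (Z1) and (Z4), the blocks of $C_j$ and $C_{j+1}$ among them are
the blocks of these two classes.

By (L1), consecutive blocks of $C_j$ thus obey $R_2$. Next, consider a block of
$C_{j+1}$ that contains neither end point of $C_{j+1}$. The pairs containing
its points lie in $C_j$ and avoid the end points of $C_j$. By (L2) they form
two blocks, and $R_3$ holds. Starting from one such block in $C_{T+1}$ and
passing to $C_T,\dots,C_1$, we obtain a correctly tiled triangle. Since $T$ was
arbitrary, a tiling exists.
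\end{proof}

\section{Rows and their one-point extensions}\label{s:rows}

Seen from $y$, the near points must keep up with the far ones, but the far
points may stop at any place. For this reason we will watch a chain from both
sides.

\begin{definition}
Let $Q$ be a set of at least $k$ points, partitioned into $A$ and $B$. The
triple $(y,Q,p)$ is a \emph{row} if
\begin{enumerate}
\item[\rm(R1)] $Q+y+p$ is an island, and $y$ and $p$ are among its vertices;
\item[\rm(R2)] $Q$ is a chain for $y$ with near set $A$, and a chain for $p$
with near set $B$;
\item[\rm(R3)] every line spanned by $A$, or by $B$, separates $y$ from $p$;
\item[\rm(R4)] at least one of $y$ and $p$ is outer.
\end{enumerate}
\end{definition}

In a row we take the $p$-order \emph{clockwise}. By (R3), it agrees with the
$y$-order on $A$ and on $B$. The \emph{rank} of a point is its place counted
from the end. Two points are \emph{equivalent} if no line spanned by $Q$
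separates them. The arguments of this section remain valid with left and right
exchanged.

\begin{lemma}\label{l:balance}
In a row, the imbalance is at most $6$ in both orders, and the two ranks of any
point differ by at most $12$. In both orders, all stretches with between $1000$
and $2k$ points are zippers.
\end{lemma}

\begin{proof}
We claim that in any stretch of either chain, the far points outnumber the near
ones by at most $2$. For stretches of at most $k$ points this follows from
Lemma~\ref{l:rigid}. For a longer stretch, consider a chart of its last $k$
points together with the apex. Every codeword contains both bits, so their
range contains a pair whose right point is in the upper child. From this point
on, there are at least as many near points as far ones. We remove this final
part and use induction.

The claim for $p$ gives $|A|-|B|\le2$. The complement of a $y$-stretch consists
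of two stretches, and so $A$ outnumbers $B$ by at most $6$ in every
$y$-stretch. The $p$-order is symmetric. Hence, in either order, the $i$th
point of $A$ is preceded by between $i-6$ and $i+6$ points of $B$, and vice
versa. This gives the bound on ranks. The last assertion follows from (Z2),
because $Q+y$ and $Q+p$ are islands.
\end{proof}

The next lemma says that a point that can replace $y$ at one end can replace it
everywhere.

\begin{lemma}\label{l:transfer}
Let $Q$ be a chain for $y$ such that $|Q|\ge k$ and $Q+y$ is an island, and let
$W$ consist of its last $k$ points. Suppose that $y\notin\conv(Q+u)$, that $u$
follows $Q$ in the $y$-order, that $W+y+u$ is an island, and that $u$ is above
all lines spanned by $W$. Then $Q+y+u$ is an island, and $u$ is equivalent
to~$y$.
\end{lemma}

\begin{proof}
Let $Q=\{q_1<\dots<q_n\}$ and $Q_i=\{q_i,\dots,q_n\}$. We show by downward
induction, starting with $Q_i=W$, that $Q_i+y+u$ is an island and that $u$ is
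above all lines spanned by $Q_i$.

Choose a near point $a=q_j$ with $1000\le j-i\le k-2$, and a far point
$b\in Q_i$ before it. Both $(q_{i-1},b,a)$ and $(b,a,u)$ are cups. So $q_{i-1}u$
is not an edge of the lower hull of $Q_{i-1}+u$. Every edge of this hull thus
has both ends in $Q$ or both ends in $Q_i+u$, and it follows that $Q_{i-1}+y+u$
is an island.

Its points on or above the line $au$ are $q_{i-1},\dots,q_j,y,u$. They form an
island, in which $q_{i-1},\dots,q_j$ is a zipper. By (Z3), $u$ is above the
class of this zipper. So $(q_{i-1},q_i,u)$ is a cup, and $u$ sees $Q_{i-1}$ in
the same order as $y$ does.
\end{proof}

\begin{lemma}\label{l:one}
Let $(y,Q,p)$ be a row, and let $u$ be a further point such that $Q+y+p+u$ is
an island of which $y$ and $p$ are vertices. Then one of the following holds.
\begin{enumerate}
\item[\rm(i)] After adding $u$ to $A$ or to $B$, the triple $(y,Q+u,p)$ is a
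row.
\item[\rm(ii)] The point $u$ is equivalent to $y$, and $(u,Q,p)$ is a row.
\item[\rm(iii)] The point $u$ is equivalent to $p$, and $(y,Q,u)$ is a row.
\end{enumerate}
\end{lemma}

\begin{proof}
Exchanging left and right if needed, we may assume that $u$ follows $p$ in the
$y$-order, or equivalently, that it follows $y$ in the $p$-order. Let $s\in Q$
have $y$-rank $100$. If $u$ preceded $s$ in both orders, it would lie in the
triangle $ysp$, contrary to (R1). So in one of the orders, say the $y$-order,
at most $111$ points of $Q$ follow $u$.

Let $W$ and $W'$ be the last $\min(2k,|Q|)$ points of $Q$ in the $y$-order and
in the $p$-order, respectively. Then $W+y+u$ is an island, and we take a chart
of it. Suppose that $u$ is above the class of $W$. Since $u\notin\conv(W+y)$,
it follows all of $Q$. Lemma~\ref{l:transfer} shows that $u$ is equivalent to
$y$, and removing the vertex $y$ gives (ii).

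Now let $u$ have one of the other three positions. Take $a\in A$ with $y$-rank
in $[120,127]$ and $b\in B$ with $y$-rank in $[160,167]$. Then $b$ precedes $a$
in both orders, and $(b,a,u)$ is a cap for $y$. We claim that $u$ follows $b$
in the $p$-order as well. Otherwise, picturing $y$ at infinity, the points
$u,b,a$ lie to the right of $p$ and are seen from $p$ with decreasing slopes.
Then $u$ is above the line $pb$ and $a$ is below it, and so $(b,a,u)$ is a cup.
This contradiction proves the claim.

Hence $W'+p+u$ is an island too. The zippers $W$ and $W'$ share $50$
consecutive points of $A$ and $50$ consecutive points of $B$. By (Z3), the
position of $u$ with respect to $W'$ is the upside-down version of its position
with respect to $W$. If $u$ is below the class of $W$, then it is above the
class of $W'$, and we get (iii) as before.

Otherwise, $u$ lies in the child containing the points of $A$ in both charts,
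or in the child containing those of $B$ in both charts. Say the former holds,
and add $u$ to $A$. The imbalances are at most $7$, and every $k$-point stretch
containing $u$ lies in $W+u$ or in $W'+u$, respectively. This gives (R2). For
$a'\in A\cap W\cap W'$, the line $ua'$ separates $b$ from $y$ by the first
chart, and it does not separate $b$ from $p$ by the second. All other points of
$A$ precede $u$ in both orders. This gives (R3). Finally, (R4) persists by
(Z5), and so (i) holds.
\end{proof}

\section{Proof of the existence of long chains}\label{s:long}

We will show that a row lying deep inside $P$ can always be enlarged. Either it
can be prolonged at its end, or it is contained in one half of a denser row.

To prolong a row by Lemma~\ref{l:one}, we need $y$ and $p$ to remain vertices.
So we first show that a chain cannot bend around its apex.

\begin{lemma}\label{l:bend}
Let $C$ be a chain for $y$ with $|C|\ge10k$. Then there are a line $\lambda$
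spanned by $C_1$ and points $r<r'$ of $C_2$, whose ranks in $C$ lie between
$300$ and $1000$, with the following property. The closed half-plane bounded by
$\lambda$ and not containing $y$ contains $C$, as well as every point $q$ with
$r'\in\conv\{y,r,q\}$.
\end{lemma}

\begin{proof}
Let $J$ be the least index with $|C_J|<k/3$. Then $J\ge4$, and $C_{J-1}$ and
$C_J$ are zippers. Let $\ell\ell'$ be the edge of the upper hull of $C_{J+1}$
with $\ell$ in the first half of $C_J$ and $\ell'$ in the second half, and let
$\lambda$ be its line. Let $f$ be an affine function, on the original plane,
that vanishes on $\lambda$ and is positive at $y$. Then $f\le0$ on $C_J$. For
distinct points $a,b,c$ we have
\begin{equation}\label{e:fall}
b\in\conv\{y,a,c\}\ \text{ and }\ f(b)\le f(a)\le0
\quad\Longrightarrow\quad f(c)<f(b).
\end{equation}

Put $t_{J+1}=\ell$, and for $j\le J$ let $t_j$ be a far point of $C_j$ whose
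rank in $C_j$ lies in $[100,107]$. In passing from $C_{j+1}$ to $C_j$, a rank
$\rho\le1000$ becomes a rank in $[2\rho-7,2\rho+7]$. So for $j<J$, the points
$t_{j+2}<t_{j+1}<t_j$ lie in a zipper at the end of $C_j$, and by their colors
they form a cap. By \eqref{e:fall},
\[
0=f(t_{J+1})>f(t_J)>\dots>f(t_0).
\]
We take $r=t_3$ and $r'=t_2$. The assertion about $q$ follows from
\eqref{e:fall}.

It remains to show that $f\le0$ on $C_j$, which we do by downward induction.
Let $b$ be a far point of $C_j$, $j<J$. If $b$ lies between two consecutive
near points, then the segment $yb$ crosses the segment joining them, and so
$f(b)<0$. If $b$ follows all near points, then $(t_{j+2},t_{j+1},b)$ is a cap,
and \eqref{e:fall} applies. If $b$ precedes all near points, we argue
symmetrically, starting from $\ell'$.
\end{proof}

\begin{lemma}\label{l:prolong}
Let $(y,Q,p)$ be a row with $|Q|\ge10k$, and let $W$ be the last $k$ points in
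the $y$-order. Let $y^*$ be equivalent to $y$, with $Q+y^*$ an island. Suppose
that some island containing $W+y^*$ has a chart in which $H^v$ is the class of
$W$, and the island has a point $q\in H^{v+-}$ to the right of $W$. Then there
is a row $(y',Q+u,p')$ with $u\notin Q$.
\end{lemma}

\begin{proof}
Consider any row $(y',Q,p')$ with $y'$ equivalent to $y$ and $p'$ equivalent to
$p$. We claim that $y'$ and $p'$ differ from $q$ and are vertices of
$Q+y'+p'+q$.

Apply Lemma~\ref{l:bend} to the chain $Q$ for $y'$. The points $r,r'$ lie in
$W\cap H^{v++}$, and so the line $rr'$ separates $q$ from $y^*$, and hence from
$y'$. Take $a\in H^{v++}$ and $b\in H^{v+-}$ among the last $100$ points of
$W$. By $(*)$, the point $q$ lies in the angle with apex $r'$ and sides through
$a$ and $b$. Both $a$ and $b$ follow $r'$, and so the line $y'r'$ separates $q$
from $r$. The two separations mean that $r'\in\conv\{y',r,q\}$. Thus $\lambda$
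separates $y'$ from $Q+q$, and by (R3) also from $p'$.

The argument for $p'$ is the same. Now $r,r'\in W\cap H^{v-}$, so $q$ and $y^*$
are on the same side of the line $rr'$, and $p'$ is on the other side by (R3).
We take $a\in H^{v+}$ and $b\in H^{v-}$, which follow $r'$ in the $p'$-order by
Lemma~\ref{l:balance}. The claim is proved.

Now choose $y'$ and $p'$ so that $\conv(Q+y'+p'+q)$ contains as few points of
$P$ as possible. Since $q\notin Q$, this hull contains a further point $u$ for
which $Q+y'+p'+u$ is an island. By the claim, Lemma~\ref{l:one} applies. In the
cases (ii) and (iii), the hull would lose the vertex $y'$ or $p'$, contrary to
minimality. So (i) holds.
\end{proof}

\begin{lemma}\label{l:grow}
Let $(y,Q,p)$ be a row with $|Q|\ge10k$. Suppose that every closed half-plane
containing $Q$ contains more than $3k|Q|$ points of $P$. Then there is a row
$(y',Q',p')$ with $Q'\supsetneq Q$.
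\end{lemma}

\begin{proof}
By (R4) we may assume that $y$ is outer. We may also assume that
Lemma~\ref{l:prolong} does not apply. Let $Q=\{q_1<\dots<q_n\}$ in the
$y$-order. Among all points $y^*$ equivalent to $y$ for which $Q+y^*$ is an
island, choose the one minimizing the angle $\angle q_nq_1y^*$. Let $G$ be the
closed half-plane that is bounded by the line $y^*q_1$ and contains $Q$. Then
$G$ contains no other such point. We use the $y^*$-order on $G$, in which $q_1$
comes first.

To each $k$-point stretch $W$ of $Q$ we assign a \emph{wedge} with apex $y^*$.
It extends from the first point of $W$ to its last point, except that the wedge
of the last stretch extends all the way to the boundary of $G$. The wedges
cover $G$. We call a point $z$ \emph{heavy} if it lies in the wedge of some $W$
for which $\conv(W+z)$ contains more than $3k/2$ points of $P$. Starting with
$X=Q+y^*$, we add points of $G$ to $X$ one at a time, keeping $X$ an island,
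and we stop as soon as a heavy point has been added.

\heading{The contents of a wedge. }
At any moment, let $Y$ be the part of $X$ in the wedge of some $W$, and suppose
that $|Y|\le K$. Take a chart of $Y$. Since $y^*$ is outer, the class of $W$
has the form $H^{c+}$, and $y^*$ is above $H^c$.

First, $y^*$ is the only point of $Y$ above $H^{c+}$. Indeed, let $u$ be
another one. As $W+y^*$ is an island, $W$ must be the last stretch, and $u$
must follow $q_n$. Every point of $Y$ inside the triangle $y^*q_nu$ is again
above $H^{c+}$, so we may assume that there is none. Then $W+y^*+u$ is an
island. By Lemma~\ref{l:transfer}, $u$ is equivalent to $y^*$ and $Q+u$ is an
island, contrary to the choice of $y^*$.

Second, $Y$ has no point of $H^{c++-}$ to the right of $W$, since
Lemma~\ref{l:prolong} does not apply. Any eight consecutive points of $H^{c+}$
include a point of $H^{c++-}$. By Lemmas~\ref{l:cover}(b) and~\ref{l:rigid} we
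get
\begin{equation}\label{e:few}
|Y\cap H^{c+}|\le k+9+7,\qquad |Y\cap H^{c-}|\le k+18 .
\end{equation}

Third, let $z\in Y-y^*$. If $z\in H^c$, then $\conv(W+z)$ contains no point of
$H^{c-}$ other than $z$, and so it contains at most $k+17$ points. If $z$ is
below $H^c$, then by Lemma~\ref{l:cover}(b), upside down, $\conv(W+z)$ contains
all points of $H^{c-}$ in the range of $W$. So it contains at least $2k-2$
points, and $z$ is heavy.

By induction, until a heavy point is added, each wedge contains at most $2k+35$
points of $X$. So the supposition $|Y|\le K$ always holds. There are at most
$|Q|$ wedges, and hence the process cannot exhaust $G$. It stops with a heavy
point $z$, which is a vertex of $X$ because it was added last.

\heading{The denser row. }
In a chart of the wedge that makes $z$ heavy, $z$ is below $H^c$, and all other
points except $y^*$ lie in $H^c$. By Lemma~\ref{l:cover}(a) they form an
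interval $Q'$. Thus $(y^*,Q',z)$ is a row, partitioned by the children of
$H^c$. Condition (R4) holds because $c$ ends with $+$ or with $-$. This row has
two further properties: $Q'+z$ is a stretch of $X-y^*$, and all points of
$Q\cap Q'$ are near for $y^*$. We extend the row, keeping these properties,
until $Q'=X-y^*-z$.

Let $u\in X$ be adjacent to the stretch $Q'+z$. Then $Q'+y^*+z+u$ is an island
with vertices $y^*$ and $z$, and so Lemma~\ref{l:one} applies. Let $S$ be the
zipper formed by the $1000$ points of $Q'$ at the end next to $u$. The set
$S+u$ lies in a single wedge, and in a chart of that wedge we have
$S+u\subseteq H^c$. The far points of $S$ are not in $Q$, and by \eqref{e:few}
at most $16$ of them lie in $H^{c+}$. So $S$ meets $H^{c-}$. It also meets
$H^{c+}$, by Lemma~\ref{l:cover}(b). Hence $H^c$ is the class of $S$.

Since $u$ belongs to this class, it is equivalent neither to $y^*$ nor to $z$,
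by (Z3) and (R3). So $(y^*,Q'+u,z)$ is a row. If $u\in Q$, then $u\in H^{c+}$,
and $u$ is near by Lemma~\ref{l:rigid} applied to $S+u$. This completes the
extension step. At the end, $Q'$ contains all of $Q$ as near points, as well as
some far points.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:long}]
First we show that every $K$-point island $Y$ contains a row $(y,Q,p)$ with
$|Q|\ge10k$. Take a chart of $Y$. One child of the smallest class containing
$Y$, say the lower one, contains a set $U$ of at least $K/2$ points of $Y$. Let
$H^v$ be the smallest class containing $U$, and put $Q=Y\cap H^{v+}$. The
island $Y$ has points both above and below $H^{v+}$. By Lemma~\ref{l:cover},
$Q$ is an interval with at least $K/4-1\ge10k$ points. Choose $y,p\in Y$ above
and below $H^{v+}$ so that $\conv(Q+y+p)$ is minimal. Then $(y,Q,p)$ is a row.

The middle one of any three points of $Q$ is not a vertex of $Q+y+p$, and so
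$Y$ is not in convex position. An island with $m$ points contains
$\lfloor m/K\rfloor$ disjoint $K$-point islands. Therefore, removing all of its
vertices leaves an island with at least $\lfloor m/K\rfloor$ points.

Now let $t=3kn$ and $|P|\ge K^{t+1}$. After removing all vertices $t$ times in
succession, we still have a $K$-point island, and in it we choose a row
$(y,Q,p)$ with $|Q|\ge10k$. Every closed half-plane containing $Q$ meets each
of the $t$ removed layers, and so it contains more than $t$ points of $P$. The
same holds for every superset of $Q$. Hence Lemma~\ref{l:grow} can be applied
repeatedly, until we reach a row, and thus a chain, with at least $n$ points.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABM}
N.~Aubrun, S.~Barbieri, and E.~Moutot.
The domino problem is undecidable on surface groups.
arXiv:1811.08420.

\bibitem{islands}
C.~Bautista-Santiago, J.\,M.~D\'{\i}az-B\'a\~nez, D.~Lara, P.~P\'erez-Lantero,
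J.~Urrutia, and I.~Ventura.
Computing optimal islands.
\emph{Oper. Res. Lett.}, 39:246--251, 2011.

\bibitem{Berger}
R.~Berger.
The undecidability of the domino problem.
\emph{Mem. Amer. Math. Soc.}, 66, 1966.

\bibitem{BCH}
B.~Bukh, T.-W.~Chao, and R.~Holzman.
On convex holes in $d$-dimensional point sets.
arXiv:2007.08972.

\bibitem{BM}
B.~Bukh and J.~Matou\v{s}ek.
Erd\H{o}s--Szekeres-type statements: Ramsey function and decidability in
dimension~1.
\emph{Duke Math. J.}, 163(12):2243--2270, 2014.

\bibitem{DHKS}
O.~Devillers, F.~Hurtado, G.~K\'arolyi, and C.~Seara.
Chromatic variants of the Erd\H{o}s--Szekeres theorem on points in convex
position.
\emph{Comput. Geom.}, 26:193--208, 2003.

\bibitem{ES}
P.~Erd\H{o}s and G.~Szekeres.
A combinatorial problem in geometry.
\emph{Compositio Math.}, 2:463--470, 1935.

\bibitem{Gerken}
T.~Gerken.
Empty convex hexagons in planar point sets.
\emph{Discrete Comput. Geom.}, 39:239--272, 2008.

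\bibitem{Harborth}
H.~Harborth.
Konvexe F\"unfecke in ebenen Punktmengen.
\emph{Elem. Math.}, 33:116--118, 1978.

\bibitem{HS}
M.\,J.\,H.~Heule and M.~Scheucher.
Happy ending: An empty hexagon in every set of 30 points.
In \emph{Proc. TACAS}, 2024.

\bibitem{Hooper}
P.\,K.~Hooper.
The undecidability of the Turing machine immortality problem.
\emph{J. Symbolic Logic}, 31:219--234, 1966.

\bibitem{Horton}
J.\,D.~Horton.
Sets with no empty convex 7-gons.
\emph{Canad. Math. Bull.}, 26:482--484, 1983.

\bibitem{Kari07}
J.~Kari.
The tiling problem revisited.
In \emph{Machines, Computations, and Universality}, Lecture Notes in Comput.
Sci. 4664, pages 72--79. Springer, 2007.

\bibitem{Kari16}
J.~Kari.
Piecewise affine functions, Sturmian sequences and Wang tiles.
\emph{Fund. Inform.}, 145(3):257--277, 2016.

\bibitem{KMV}
A.~Kuusisto, J.~Meyers, and J.~Virtema.
Undecidable first-order theories of affine geometries.
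arXiv:1310.8200.

\bibitem{Marikov}
A.~Marikov.
The polyomino inclusion problem is undecidable.
arXiv:2612.24925.

\bibitem{Nicolas}
C.\,M.~Nicol\'as.
The empty hexagon theorem.
\emph{Discrete Comput. Geom.}, 38(2):389--397, 2007.

\bibitem{Robinson}
R.\,M.~Robinson.
Undecidability and nonperiodicity for tilings of the plane.
\emph{Invent. Math.}, 12:177--209, 1971.

\bibitem{Tarski}
A.~Tarski.
\emph{A decision method for elementary algebra and geometry}.
Univ. of California Press, Berkeley, CA, 1951.

\bibitem{Valtr}
P.~Valtr.
Convex independent sets and 7-holes in restricted planar point sets.
\emph{Discrete Comput. Geom.}, 7:135--152, 1992.

\end{thebibliography}

\end{document}
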